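\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}

\title[An elementary proof of the Kavrut--Wu estimate]
{A short elementary proof of the Kavrut--Wu bilinear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kavrut and Wu proved an $\ell^2\times\ell^2\to\ell^2$ bound $O(p^{-3/16})$ for
the bilinear operator attached to the progression $x,\,x+y,\,x+y^2$ in $\F_p$,
using Katz's estimates for exponential sums in several variables. Lewko
simplified the proof and obtained $O(p^{-1/4})$, using Weil's bound for mixed
character sums. We prove the bound $(6/p)^{1/4}$ without either tool, and
without Gauss sums. After Parseval's identity, the proof uses only the
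Cauchy--Schwarz inequality, changes of variables, and the fact that two points
determine a line.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $e_p(x)=e^{-2\pi i x/p}$. Variables of summation range
over the whole field unless restricted, and $\|f\|_2^2=\sum_x|f(x)|^2$. For
$f_1,f_2:\F_p\to\C$ put
\[
 T(f_1,f_2)(s)=\sum_{n\ne s}f_1(s-n)f_2(n)K(s-n,n),
 \qquad K(a,b)=\frac1p\sum_y e_p(ay^2+by).
\]
Estimates of the form
\begin{equation}\label{eq:goal}
 \|T(f_1,f_2)\|_2\le Cp^{-\delta}\|f_1\|_2\|f_2\|_2
\end{equation}
were introduced by Bourgain and Chang in order to find progressions
$x,x+y,x+y^2$ in sparse subsets of $\F_p$.

\subsection*{Previous results}
Bourgain and Chang \cite{BC} proved \eqref{eq:goal} with $\delta=1/10$, using
Weil's bound. Dong, Li and Sawin \cite{DLS} obtained $\delta=1/8$, and treated
general pairs of linearly independent polynomials. The main theorem of Kavrut
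and Wu \cite{KW} is \eqref{eq:goal} with $\delta=3/16$. These last two results
rest on Katz's extension of Deligne's bound for exponential sums in several
variables. Kavrut and Wu also sketch an argument which avoids that input and
gives the weaker exponent $7/40$.

The best exponent known to us is $\delta=1/4$, due to Lewko \cite{L}, and his
argument is also the simplest earlier proof of the Kavrut--Wu theorem that we
know. It works in every finite field of odd order. He evaluates $K$ as a Gauss
sum and reduces to a family of linear operators. He then applies the $TT^*$
method, evaluates a second Gauss sum, and transforms the resulting kernel into
a multiplicative convolution. Its eigenvalues are mixed character sums, which
he bounds by Weil's theorem, that is, by the Riemann hypothesis for curves.

\subsection*{What is new}
We give a short, self-contained and elementary proof of the following.

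\begin{theorem}\label{thm:T}
For every prime $p$ and all $f_1,f_2:\F_p\to\C$,
\[
 \|T(f_1,f_2)\|_2\le 6^{1/4}\,p^{-1/4}\,\|f_1\|_2\|f_2\|_2 .
\]
\end{theorem}

Since $1/4>3/16$, this contains the theorem of Kavrut and Wu. The exponent is
Lewko's; the proof and the explicit constant are new. To our knowledge, every
earlier proof of \eqref{eq:goal} with $\delta\ge3/16$ depends on the work of
Weil or Deligne. Here characters appear only in Parseval's identity, which
reduces Theorem~\ref{thm:T} to the next statement.

\begin{theorem}\label{thm:B}
Let $\F$ be a finite field of odd order $q$. For $f,g:\F\to\C$ put
\[
 B(f,g)(x)=\sum_y f(x+y^2)\,g(x+y).
\]
If $\sum_x f(x)=0$, then $\|B(f,g)\|_2\le(6q)^{1/4}\|f\|_2\|g\|_2$.
\end{theorem}

The proof has three steps. Step~1 is the standard bound for the norm of a
matrix by a sum over rectangles. It is also the opening move, on the Fourier
side, in \cite{BC,KW}. For Cauchy--Schwarz arguments in physical space in this
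setting, see Tao \cite{T} and Peluse \cite{P}. Step~3 is the standard second
moment computation for lines in a finite plane; compare Murphy and Petridis
\cite{MP}. The new observation is Step~2: when the rectangles are grouped by
the diagonal $z-x=y$ on which their centre lies, all groups but two are
\emph{sums of squares}. Positivity then takes the place of the character sum
estimates.

\section{Proof of Theorem \ref{thm:B}}\label{sec:proof}

We may assume that $\|f\|_2=\|g\|_2=1$. Put
\[
 W(m,u)=f(m+u)f(m-u).
\]
Since $q$ is odd, $(m,u)\mapsto(m+u,m-u)$ is a bijection of $\F^2$. Thus
\begin{equation}\label{eq:W}
 \sum_{m,u}W(m,u)=0,\qquad \sum_{m,u}|W(m,u)|^2=1,\qquad W(m,-u)=W(m,u).
\end{equation}

\subsection*{Step 1: Cauchy--Schwarz}
Let $M(x,z)=f\bigl(x+(z-x)^2\bigr)$, so that $B(f,g)(x)=\sum_zM(x,z)g(z)$. By
Cauchy--Schwarz in $(z,z')$,
\[
 \|B(f,g)\|_2^2=\sum_{z,z'}g(z)\overline{g(z')}\sum_xM(x,z)\overline{M(x,z')}
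 \le S^{1/2},
\]
where
\[
 S=\sum_{z,z'}\Bigl|\sum_xM(x,z)\overline{M(x,z')}\Bigr|^2
  =\sum_{x,x',z,z'}M(x,z)M(x',z')\,\overline{M(x,z')M(x',z)}.
\]
It suffices to show that $S\le6q$.

\subsection*{Step 2: Centre the rectangle}
Make the invertible substitution
\[
 x=t+h,\qquad x'=t-h,\qquad z=t+y+k,\qquad z'=t+y-k,
\]
and write
\[
 c=t+y^2+h^2+k^2,\qquad u=(1-2y)h+2yk,\qquad v=(1-2y)h-2yk.
\]
Then $x+(z-x)^2=t+h+(y+k-h)^2=c-2hk+u$. Changing the signs of $h$ and $k$ gives
the other three corners:
\begin{align*}
 M(x,z)&=f(c-2hk+u), & M(x,z')&=f(c+2hk+v),\\
 M(x',z')&=f(c-2hk-u), & M(x',z)&=f(c+2hk-v).
\end{align*}
For fixed $y,h,k$ we may sum over $c$ instead of $t$. Hence
\[
 S=\sum_yS_y,\qquad S_y=\sum_{c,h,k}W(c-2hk,u)\,\overline{W(c+2hk,v)}.
\]

If $y=0$ then $u=v=h$, and if $y=\frac12$ then $u=-v=k$. In both cases each of
the points $(c-2hk,u)$ and $(c+2hk,v)$ covers $\F^2$ exactly $q$ times, so
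$|S_y|\le q$ by Cauchy--Schwarz and \eqref{eq:W}.

For any other $y$, the map $(h,k)\mapsto(u,v)$ is a bijection of $\F^2$, and
$v^2-u^2=8y(2y-1)hk$. That is,
\[
 4hk=\lambda(v^2-u^2),\qquad\text{where }\lambda=\frac1{2y(2y-1)}.
\]
Replace $c$ by the variable $\mu$ defined by $c-2hk=\lambda u^2+\mu$. Then
$c+2hk=\lambda v^2+\mu$, and the sums over $u$ and $v$ separate:
\[
 S_y=\sum_\mu\Bigl|\sum_uW(\lambda u^2+\mu,u)\Bigr|^2.
\]
The right side is nonnegative for every $\lambda\in\F$, and each $\lambda$
arises from at most two values of $y$. Therefore
\begin{equation}\label{eq:SE}
 S\le2q+2E,\qquad\text{where }
 E=\sum_{\lambda,\mu}\Bigl|\sum_uW(\lambda u^2+\mu,u)\Bigr|^2.
\end{equation}

\subsection*{Step 3: Two points determine a line}
Let $w(u)=\sum_mW(m,u)$. By \eqref{eq:W}, $w$ is even and has sum zero. Expand
the square:
\[
 E=\sum_{u,v}\ \sum_{\lambda,\mu}
 W(\lambda u^2+\mu,u)\,\overline{W(\lambda v^2+\mu,v)}.
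\]
If $u^2\ne v^2$, then $(\lambda,\mu)\mapsto(\lambda u^2+\mu,\lambda v^2+\mu)$
is a bijection of $\F^2$, so the inner sum is $w(u)\overline{w(v)}$. These
pairs contribute
\[
 \sum_{u^2\ne v^2}w(u)\overline{w(v)}
 =\Bigl|\sum_uw(u)\Bigr|^2-\sum_{u^2=v^2}|w(u)|^2\le0.
\]
If $v=\pm u$, the inner sum is $q\sum_m|W(m,u)|^2$, so by \eqref{eq:W} these
pairs contribute at most $2q$. Hence $E\le2q$, and \eqref{eq:SE} gives
$S\le6q$. \qed

\section{Proof of Theorem \ref{thm:T}}

If $p=2$, the sum defining $T$ has the single term $n=s-1$, and $|K|\le1$. So
$\|T(f_1,f_2)\|_2\le\|f_1\|_2\|f_2\|_2$, which is enough. For odd $p$ put
\[
 f(x)=\sum_{a\ne0}f_1(a)e_p(ax),\qquad g(x)=\sum_bf_2(b)e_p(bx).
\]
Then $\sum_xf(x)=0$, and $\|f\|_2\|g\|_2\le p\|f_1\|_2\|f_2\|_2$ by Parseval.
The definitions of $T$ and $K$ give
\[
 \sum_sT(f_1,f_2)(s)\,e_p(sx)
 =\frac1p\sum_y\sum_{a\ne0}\sum_b f_1(a)f_2(b)\,e_p\bigl(a(x+y^2)+b(x+y)\bigr)
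 =\frac1pB(f,g)(x).
\]
By Parseval and Theorem~\ref{thm:B},
\[
 p^{1/2}\|T(f_1,f_2)\|_2=p^{-1}\|B(f,g)\|_2\le(6p)^{1/4}\|f_1\|_2\|f_2\|_2,
\]
which is the claimed bound. \qed

\section{Complements}

The usual deduction \cite{BC} now gives Lewko's form of the nonlinear Roth
theorem \cite{L} with an explicit constant. It needs only
Section~\ref{sec:proof}, so the whole proof is free of Fourier analysis.

\begin{corollary}
Let $\F$ be a finite field of odd order $q$, let $A\subseteq\F$, and let $N$ be
the number of pairs $(x,y)$ with $x,x+y,x+y^2\in A$. Then
\[
 \Bigl|N-\frac{|A|^3}q\Bigr|\le(6q)^{1/4}|A|^{3/2}.
\]
If $|A|\ge2q^{5/6}$, then $N\ge|A|^3/(3q)$, and $A$ contains three distinct
elements $x,x+y,x+y^2$.
\end{corollary}

\begin{proof}
The function $f=1_A-|A|/q$ has sum zero and satisfies $\|f\|_2^2\le|A|$. Since
\[
 N-|A|^3/q=\sum_{x\in A}B(f,1_A)(x),
\]
the first claim follows from Cauchy--Schwarz and Theorem~\ref{thm:B}. If
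$|A|\ge2q^{5/6}$, the ratio of the error term to $|A|^3/q$ is at most
$(6/64)^{1/4}<2/3$. Hence $N\ge|A|^3/(3q)\ge\frac43q^{2/3}|A|>2|A|$. At most
$2|A|$ of the pairs have $y\in\{0,1\}$, and every other pair gives three
distinct elements.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{thm:B} is sharp when $q$ is a square. Let $L$ be
the subfield of order $q^{1/2}$, and take $f=1_L-q^{-1/2}$ and $g=1_L$. Then
$\|f\|_2\|g\|_2\le q^{1/2}$, and $B(f,g)(x)=q^{1/2}-1$ for $x\in L$. Thus
\[
 \|B(f,g)\|_2\ge(1-q^{-1/2})\,q^{1/4}\|f\|_2\|g\|_2.
\]
So no argument valid in all finite fields of odd order can go beyond
$\delta=1/4$. We make no claim on the question, raised in \cite{BC}, of whether
\eqref{eq:goal} holds in prime fields for every $\delta<1/2$.
\end{remark}

\end{document}
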